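\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{THM}{Main Theorem}
\newtheorem*{PROP}{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\rato}{\dashrightarrow}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\title[Dynamical degrees on irreducible symplectic manifolds]{On the dynamical degrees of birational transformations of irreducible symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the dynamical degrees $\lambda_p$ of birational transformations of projective irreducible symplectic manifolds of dimension $2n$ with $b_2\geq5$ and with no isotropic divisor class. Outside a birationally bounded family, every transformation of infinite order satisfies $\lambda_1^{p-\varepsilon}\leq\lambda_p\leq\lambda_1^p$ for $p\leq n$. In particular it is cohomologically hyperbolic and its periodic points are Zariski-dense. The proof rests on a uniform Fujiki inequality on the graph of a flop.
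\end{abstract}

\maketitle

\section{Introduction}

An \textbf{irreducible symplectic manifold} is a simply connected compact K\"ahler manifold $X$ whose holomorphic two-forms are the multiples of one symplectic form $\sigma$. We write $2n$ for its dimension and $q$ for the Beauville--Bogomolov form on $H^2(X,\Z)$. A birational transformation $f\colon X\rato X$ acts on this lattice by an isometry. The spectral radius of the isometry is the first dynamical degree $\lambda_1(f)$, and $f$ is \textbf{loxodromic} if $\lambda_1(f)>1$.

A transformation is \textbf{cohomologically hyperbolic} if one of its dynamical degrees $\lambda_0,\ldots,\lambda_{2n}$ is larger than all the others. Most general theorems on periodic points, heights and measures of maximal entropy require this property (see \cite{Xie,MW,MS,LZ}). On a surface it is equivalent to being loxodromic. In higher dimension it is not: a Calabi--Yau threefold of Picard number two can have a birational transformation of infinite order \cite{Og14}, and then $\lambda_1=\lambda_2>1$.

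For an \emph{automorphism} of an irreducible symplectic manifold, Oguiso \cite{Og09} proved that $\lambda_p=\lambda_{2n-p}=\lambda_1^p$ for $p\leq n$. His argument uses that $f^*$ is a ring homomorphism, which fails for birational maps. Lo Bianco \cite{LB} showed that loxodromic birational transformations preserve no fibration; the appendix of his paper leaves room for consecutive dynamical degrees to coincide. We show that Oguiso's formula remains true asymptotically, whatever the nature of the flops that compose $f$.

\begin{THM}
Fix a deformation class of irreducible symplectic manifolds of dimension $2n$ with $b_2\geq5$, and let $0<\varepsilon<1$. There is a finite set $\mathcal L$ of hyperbolic lattices of rank at least two with the following property. Let $X$ be a projective manifold in the class, such that $\NS(X)$ contains no non-zero isotropic class and no member of $\mathcal L$. Then every birational transformation $f\colon X\rato X$ of infinite order is loxodromic, and
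\begin{enumerate}
\item for $0\leq p\leq n$, both $\lambda_p(f)$ and $\lambda_{2n-p}(f)$ lie between $\lambda_1(f)^{p-\varepsilon}$ and $\lambda_1(f)^p$;
\item $f$ is cohomologically hyperbolic:
$$\lambda_0(f)<\lambda_1(f)<\cdots<\lambda_n(f)>\cdots>\lambda_{2n}(f);$$
\item the periodic points of $f$ are Zariski-dense.
\end{enumerate}
\end{THM}

\begin{rem}
The largest families of projective manifolds with a transformation of infinite order have Picard number two. There the absence of isotropic classes is automatic, and \emph{only finitely many N\'eron--Severi lattices are excluded}. In any Picard number, the manifolds excluded by $\mathcal L$ have a positive class of bounded square, so they are birationally bounded.

By the SYZ theorem \cite{EM,OAI}, isotropic classes exist exactly when $X$ has a rational Lagrangian fibration. Moreover there are finitely many deformation classes with $b_2\geq5$ in each dimension \cite[Corollary 1.3]{EM}, so $\mathcal L$ can be chosen to depend only on $n$ and $\varepsilon$. Our proofs do not use these two results.
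\end{rem}

\begin{rem}
We do not prove that \emph{every} loxodromic transformation is cohomologically hyperbolic. The lattices in $\mathcal L$ are not treated. When isotropic classes exist, as they always do in Picard number at least five, we obtain the same conclusions under a condition on the axis of $f$ (Theorem \ref{axis}).
\end{rem}

The Fujiki relation computes the volume of a nef class on $X$ in terms of $q$. The heart of the paper is a substitute for it on the graph of a birational map.

\begin{PROP}
Let $X\rato X'$ be a bimeromorphic map of irreducible symplectic manifolds, by which we identify their second cohomology groups. Let $\mu\colon Y\to X$, $\mu'\colon Y\to X'$ be a K\"ahler resolution, and let $\alpha$, $\beta$ be real nef classes on $X$, $X'$ respectively.
\begin{enumerate}
\item If $q(\alpha+\beta)>0$, then $\int_Y(\mu^*\alpha+\mu'^*\beta)^{2n}>0$.
\item Suppose that $X$ is projective, that $b_2(X)\geq5$, and that some class of positive square is nef on both $X$ and $X'$. Then
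$$\int_Y(\mu^*\alpha+\mu'^*\beta)^{2n}\geq\theta\int_X(\alpha+\beta)^{2n},$$
where $\theta>0$ depends only on the deformation class of $X$.
\end{enumerate}
\end{PROP}

If $\alpha$ and $\beta$ define Lagrangian fibrations over $B$ and $B'$, point (1) says that $X\rato B\times B'$ is generically finite. We need it for irrational classes, where there is no fibration. Integration along the fibres is then replaced by an operator coming from the theory of degenerations of Hodge structures.

Point (2) gives a recursive inequality between the pull-backs of a nef class along the axis of $f$. Matsuzawa--Wang \cite{MW} and Xie \cite{Xie} deduced such inequalities from cohomological hyperbolicity by means of Siu's inequality. Here we use the same tool to go in the other direction.

Sections \ref{sec:deg} and \ref{sec:hk} collect what we need about dynamical degrees and about irreducible symplectic manifolds. The Proposition and the Main Theorem are proved in Section \ref{sec:proof}. Section \ref{sec:app} contains arithmetic consequences and examples.

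\section{Dynamical degrees}\label{sec:deg}

\subsection{Nef classes}

Let $Y$ be a compact K\"ahler manifold of dimension $d$. For real $(1,1)$-classes, we write $a\leq b$ if $b-a$ is pseudo-effective. We use the following standard facts.
\begin{itemize}
\item \emph{Monotonicity.} If $a_i\leq b_i$ are nef classes, then $\int a_1\cdots a_d\leq\int b_1\cdots b_d$.
\item \emph{Siu's inequality} \cite[Theorem 2.2.15]{Laz}. Let $Y$ be projective, let $a,b\in\NS(Y)_\R$ be nef with $\int a^d>0$, and let $t\geq0$. If $\int a^d\geq t\,d\int a^{d-1}b$, then $a\geq tb$.
\end{itemize}
Classes on different birational models will be added, compared and intersected after pulling them back to a common resolution.

\subsection{Definition and log-concavity}

Let $f$ be a birational transformation of a projective manifold of dimension $d$, and let $A$ be an ample class. With the convention above,
$$\lambda_p(f)=\lim_{k\to\infty}\Big(\int\big((f^k)^*A\big)^p\cdot A^{d-p}\Big)^{1/k},$$
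where $(f^k)^*A$ is the nef pull-back of $A$ to a resolution of $f^k$. These numbers are invariant under birational conjugation \cite{DS}. They satisfy $\lambda_0=\lambda_d=1$ and $\lambda_{d-p}(f)=\lambda_p(f^{-1})$, and $p\mapsto\log\lambda_p(f)$ is concave.

\begin{thm}[{Xie \cite[Theorem 1.12]{Xie}}]\label{xie}
The periodic points of a cohomologically hyperbolic rational self-map of a projective variety are Zariski-dense.
\end{thm}

\section{Irreducible symplectic manifolds}\label{sec:hk}

In this section $X$ is an irreducible symplectic manifold of dimension $2n$. We refer to \cite{GHJ} for the basic theory.

\subsection{The Beauville--Bogomolov form}

The form $q$ has signature $(3,b_2-3)$, and signature $(1,b_2-3)$ on $H^{1,1}(X,\R)$. The Fujiki relation reads $\int x^{2n}=c_X\,q(x)^n$, where $c_X>0$ is a deformation invariant. The positive cone $\mathcal C_X\subset H^{1,1}(X,\R)$ is the component of $\{q>0\}$ containing the K\"ahler classes. All classes in its closure are pseudo-effective.

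By results of Bogomolov and Verbitsky \cite{Ver}, the map $\Sym^nH^2(X,\C)\to H^{2n}(X,\C)$ is injective, and $x^{n+1}=0$ whenever $q(x)=0$.

\begin{lemma}\label{identity}
Let $\eta\neq0$ be a nef class with $q(\eta)=0$. There is a K\"ahler class $\xi$ such that
$$\sigma\bar\sigma\,\eta^{n-1}=\xi\,\eta^n\qquad\text{in }H^*(X,\C).$$
\end{lemma}

\begin{proof}
Let $\gamma=\sigma+\bar\sigma$ and let $\kappa$ be a K\"ahler class. Then $q(\gamma)>0$ and $q(\eta,\kappa)>0$. For small $t$ the class $\eta+t\gamma+s(t)\kappa$ is isotropic, where
$$s(t)=-\frac{q(\gamma)}{2q(\eta,\kappa)}t^2+O(t^4).$$
Its $(n+1)$-st power vanishes. The coefficient of $t^2$ gives
$$n\gamma^2\eta^{n-1}=\frac{q(\gamma)}{q(\eta,\kappa)}\kappa\,\eta^n,$$
and we take the component of type $(n+1,n+1)$.
\end{proof}

\subsection{Models and walls}\label{walls}

A \emph{model} of $X$ is an irreducible symplectic manifold $X'$ with a bimeromorphic map $X\rato X'$. This map is an isomorphism in codimension one. So if $\mu,\mu'$ are the two projections of a resolution $Y$, they have the same exceptional divisors. We identify $H^2(X',\Z)$ with $H^2(X,\Z)$ by the Hodge isometry $\mu_*\mu'^*$; then
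\begin{equation}\label{push}
\mu_*D=\mu'_*D\qquad\text{for all }D\in H^2(Y,\C).
\end{equation}

Assume that $b_2\geq5$. We call \emph{wall classes} the primitive MBM classes in $\NS(X)$, in the sense of Amerik and Verbitsky. The \emph{walls} are their orthogonal hyperplanes in $\mathcal C_X$. We only need the following properties \cite{AV15,AV20,Huy}.
\begin{enumerate}
\item[(W1)] All models have the same wall classes. The K\"ahler cone of each model is a \emph{chamber}, that is, a component of the complement of the walls in $\mathcal C_X$.
\item[(W2)] Being a wall class is invariant under deformations along which the class stays of type $(1,1)$.
\item[(W3)] Wall classes satisfy $-K\leq q(\ell)<0$, where $K$ depends only on the deformation class. In particular the walls are locally finite in $\mathcal C_X$.
\item[(W4)] The closure $\mathcal M$ of the union of the K\"ahler cones of all models is convex.
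\end{enumerate}

Let $X$ be projective. By local finiteness, each $\alpha\in\mathcal M\cap\mathcal C_X\cap\NS(X)_\R$ is nef on some model. We denote by $[\alpha]$ its pull-back from that model to any high enough resolution.

If $\beta\in\NS(X)_\R$ is nef on $X'$, the negativity lemma shows that $\mu^*\beta-\mu'^*\beta$ is the class of an effective exceptional divisor. Hence $[\alpha]$ does not depend on the chosen model. For the same reason, $[\alpha]+[\beta]$ is at most the pull-back of $\alpha+\beta$ from any model, so
\begin{equation}\label{concave}
[\alpha]+[\beta]\leq[\alpha+\beta].
\end{equation}
For a birational transformation $f$ we have $f^*[\alpha]=[f^*\alpha]$.

\subsection{Deformations of a flop}

We view classes of curves as elements of $H^2(X,\Q)$ by means of $q$.

\begin{thm}[{Bakker--Lehn \cite[Sections 3 and 4]{BL}}]\label{bl}
Let $X$ be projective, let $\pi\colon X\to\bar X$ be a birational morphism onto a normal projective variety, and let $N\subset H^2(X,\R)$ be the span of the contracted curves. Then $\pi^*H^2(\bar X,\R)=N^\perp$. The base $S$ of the universal locally trivial deformation $\bar{\mathcal X}\to S$ of $\bar X$ is smooth. The morphism $\pi$ deforms to a simultaneous resolution $\mathcal X\to\bar{\mathcal X}$, and the family $\mathcal X$ identifies $S$ with the locus in the Kuranishi space of $X$ where $N$ stays of type $(1,1)$.
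\end{thm}

\begin{lemma}\label{graph}
Let $X$ and $X'$ be two projective irreducible symplectic resolutions of $\bar X$, and let $\mathcal X,\mathcal X'\to S$ be the families of Theorem \ref{bl}. After shrinking $S$, the cohomology class of the graph $\Gamma_s$ of $X_s\rato X'_s$ is independent of $s\in S$.
\end{lemma}

\begin{proof}
Cover $\bar{\mathcal X}$ by open sets of the form $U\times S$, and let $Z\to U$ be a resolution. A nowhere vanishing holomorphic volume form on $\mathcal X$ induces a holomorphic form on $Z\times S$, because $U$ has canonical singularities. Hence the bimeromorphic map $\mathcal X|_{U\times S}\rato Z\times S$ is a local isomorphism wherever it is defined.

The coordinate vector fields of $S$ therefore lift to $\mathcal X|_{U\times S}$ outside a set of codimension two, and so everywhere. By properness, their flows identify $\mathcal X|_{U\times S}$ with $\pi^{-1}(U)\times S$ over $U\times S$. The same holds for $\mathcal X'$. Thus the graph of $\mathcal X\rato\mathcal X'$ is locally a product over $S$, with fibres $\Gamma_s$. In particular the $\Gamma_s$ form a flat family.
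\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Integration along the fibres of a nef class}

Let $Y$ be a connected compact K\"ahler manifold of dimension $d$, with a K\"ahler class $\omega$ and two nef classes $\eta,\eta'$. Put $H=\bigoplus_pH^{p,p}(Y)$ and $a=\eta+\eta'$. Let $\nu$ be the largest integer with $a^\nu\neq0$, and let $r=d-\nu$.

Multiplication by $a$ is a nilpotent endomorphism of $H$. Let $W$ be its weight filtration, centred at $0$. Then $W_\nu=H$, $W_{\nu-1}=\ker a^\nu$ and $W_{-\nu-1}=0$. Each $W_j$ is a graded subspace, stable under $\omega$. We write $\Gr_j^p$ for the part of $W_j/W_{j-1}$ coming from $H^{p,p}(Y)$.

\begin{thm}[Cattani--Kaplan--Schmid]\label{cks}\leavevmode
\begin{enumerate}
\item Up to a shift, $W$ is the weight filtration of a real mixed Hodge structure on $H$ for which $\eta$ and $\eta'$ are morphisms of type $(-1,-1)$.
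\item For all integers $p,j$ with $i:=d-2p-j\geq0$, the map $\omega^i\colon\Gr^p_j\to\Gr_j^{p+i}$ is bijective.
\end{enumerate}
\end{thm}

We recall how this follows from the literature (see also \cite{Cat}). Put $F^p=\bigoplus_{k\leq d-p}H^{k,k}(Y)$. Every positive combination of $\eta,\eta',\omega$ is K\"ahler, so it satisfies the hard Lefschetz theorem and the Hodge--Riemann relations. By \cite[(4.66)]{CKS}, $\exp(z_1\eta+z_2\eta'+z_3\omega)F$ is a nilpotent orbit. Fixing $z_3$ with large imaginary part gives a nilpotent orbit in two variables, and (1) describes its limit mixed Hodge structure. Point (2) says that the weight filtration of $a+\omega$, which is the filtration by degree, is the weight filtration of $\omega$ relative to $W$ \cite[Theorem 3.3]{CK}.

Suppose that $\eta$ and $\eta'$ come from the base of a fibration $\pi$ of relative dimension $r$. Then $\pi^*\pi_*$ commutes with them. The next lemma provides such an operator without a fibration. It is a small piece of the decomposition theorem, in the spirit of \cite{dCM}; a general decomposition theorem for nef classes is developed in \cite{AHL}.

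\begin{lemma}\label{psi}
There is a linear map $\psi\colon H\to H$ which sends $H^{p,p}$ to $H^{p-r,p-r}$, commutes with multiplication by $\eta$ and by $\eta'$, and satisfies
$$\psi(x)=\Big(\int_Yx\,a^\nu\Big)\cdot1\qquad\text{for all }x\in H^{r,r}(Y).$$
\end{lemma}

\begin{proof}
Let $\Gr=\bigoplus\Gr^p_j$, and let $\mathsf h$ act on $\Gr_j^p$ by the scalar $2p+j-d$. By Theorem \ref{cks}(2), $\omega$ and $\mathsf h$ extend to an $\mathfrak{sl}_2$-triple. Its lowering operator $\mathsf f$ sends $\Gr^p_j$ to $\Gr_j^{p-1}$. The classes $\eta,\eta'$ induce maps $\Gr_j^p\to\Gr_{j-2}^{p+1}$. These commute with $\omega$ and $\mathsf h$, hence with $\mathsf f$.

Deligne's splitting of a mixed Hodge structure is functorial. By Theorem \ref{cks}(1), it gives an isomorphism $s\colon H\to\Gr$ which splits $W$ and commutes with $\eta$ and $\eta'$. Let $\psi$ be the homogeneous component of degree $-r$ of $s^{-1}\mathsf f^rs$. It commutes with $\eta$ and $\eta'$, because they are homogeneous. It preserves $W$ and induces $\mathsf f^r$ on $W_\nu/W_{\nu-1}$.

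The line $\Gr^0_\nu$ is spanned by the class of $1$. By Theorem \ref{cks}(2), $\Gr^r_\nu$ is a line too, and $\mathsf f^r\colon\Gr^r_\nu\to\Gr^0_\nu$ is bijective. So the restriction of $\psi$ to $H^{r,r}(Y)$ is a non-zero linear form with kernel $H^{r,r}(Y)\cap\ker a^\nu$. It remains to multiply $\psi$ by a constant.
\end{proof}

\subsection{The key lemma}

\begin{lemma}[Key lemma]\label{key}
Let $X,X',Y$ be as in the Proposition. Let $\eta$ and $\eta'$ be nef isotropic classes on $X$ and $X'$ respectively, with $q(\eta,\eta')>0$. Then
$$\int_Y(\mu^*\eta)^n(\mu'^*\eta')^n>0.$$
\end{lemma}

\begin{proof}
On $Y$ we write $\eta,\eta'$ for $\mu^*\eta,\mu'^*\eta'$. The symplectic forms of $X$ and $X'$ can be chosen to have the same pull-back $\sigma$. Lemma \ref{identity}, applied on $X$ and on $X'$, gives nef and big classes $\xi,\xi'$ on $Y$ such that
\begin{equation}\label{two}
\sigma\bar\sigma\,\eta^{n-1}=\xi\,\eta^n,\qquad\sigma\bar\sigma\,\eta'^{\,n-1}=\xi'\eta'^{\,n}.
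\end{equation}

Suppose that $\int\eta^n\eta'^{\,n}=0$. Since $\eta^{n+1}=\eta'^{\,n+1}=0$, the class $a=\eta+\eta'$ satisfies $a^{2n}=0$. So $r\geq1$, in the notation of Lemma \ref{psi}, and we may put
$$D=\psi(\sigma\bar\sigma\,\omega^{r-1})\in H^{1,1}(Y).$$
By \eqref{two},
$$D\,\eta^{n-1}=\psi(\xi\,\omega^{r-1}\eta^n)=c\,\eta^n,\qquad\text{where }c=\int_Y\xi\,\omega^{r-1}a^\nu.$$
We have $c>0$: indeed $\xi\geq\delta\omega$ for some $\delta>0$, and $\int\omega^ra^\nu>0$.

Pushing forward to $X$ gives $(\mu_*D-c\eta)\,\eta^{n-1}=0$. Since $\Sym^nH^2(X,\C)$ injects into $H^{2n}(X,\C)$, we obtain $\mu_*D=c\eta$. The second identity in \eqref{two} gives in the same way $\mu'_*D=c'\eta'$ with $c'>0$. By \eqref{push}, $\eta$ and $\eta'$ are proportional in $H^2(X,\R)$. This contradicts $q(\eta,\eta')>0$.
\end{proof}

\begin{proof}[Proof of the Proposition, point (1)]
If $q(\alpha)>0$ or $q(\beta)>0$, the claim follows from the Fujiki relation and monotonicity. Otherwise both classes are isotropic and $q(\alpha,\beta)>0$, so Lemma \ref{key} applies.
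\end{proof}

\subsection{The uniform inequality}

\begin{proof}[Proof of the Proposition, point (2)]
Let $\Lambda=H^2(X,\Z)$. For arbitrary $\alpha,\beta\in\Lambda_\R$, put
$$\Phi(\alpha,\beta)=\int_Y(\mu^*\alpha+\mu'^*\beta)^{2n}.$$
This is a polynomial of degree $2n$ with integer values on $\Lambda\times\Lambda$. It depends only on the cohomology class of the graph of $X\rato X'$.

\smallskip\noindent\emph{Step 1: a common contraction.}
Choose $h_0$ in the relative interior of the non-empty convex set $\Nef(X)\cap\Nef(X')\cap\mathcal C_X$. Let $N\subset\Lambda_\R$ be the span of the wall classes orthogonal to $h_0$. It is negative definite. If $N=0$, then $X$ and $X'$ have the same K\"ahler cone, the map is an isomorphism and there is nothing to prove. Assume that $N\neq0$.

The walls through $h_0$ cut $N$ into finitely many closed convex cones, none of which contains a line. By (W1), there are two of them, $C$ and $C'$, with the following property: a $(1,1)$-class near $h_0$ is nef on $X$ (resp. $X'$) if and only if its $N$-component lies in $C$ (resp. $C'$). Since $h_0$ is a relative interior point, $C\cap C'$ is a linear space. Hence
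\begin{equation}\label{disjoint}
C\cap C'=\{0\}.
\end{equation}

Replace $h_0$ by its orthogonal projection to $\NS(X)_\R$. This does not decrease its square and does not change its products with wall classes. After a small perturbation in $N^\perp\cap\NS(X)_\R$, we may assume that $h_0$ is rational. By the base point free theorem it defines birational morphisms from $X$ and $X'$ onto the same variety $\bar X$.

In both cases the contracted curves span $N$. Indeed, a class $x\in\NS(X)_\R$ vanishes on them if and only if $h_0\pm tx$ is nef for small $t$, that is, if and only if $x\in N^\perp$.

\smallskip\noindent\emph{Step 2: the shape of $\Phi$.}
Let $u,u'\in N$ be the $N$-components of $\alpha,\beta$, and let $h$ be the $N^\perp$-component of $\alpha+\beta$. Classes in $N^\perp$ come from $\bar X$, so $\mu^*$ and $\mu'^*$ agree on them. Hence $\Phi(\alpha,\beta)$ depends only on $(h,u,u')$.

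Consider the families $\mathcal X,\mathcal X'\to S$ of Theorem \ref{bl}. By Lemma \ref{graph}, the class of the graph is a Hodge class for every $s\in S$. So $\Phi$ is invariant under the rotations of the period plane $P_s=\langle\operatorname{Re}\sigma_s,\operatorname{Im}\sigma_s\rangle$, extended by the identity on $P_s^\perp$. By the local Torelli theorem, the $P_s$ fill an open subset of the Grassmannian of planes in $N^\perp$. The corresponding infinitesimal rotations therefore span $\mathfrak{so}(N^\perp)$. It follows that
$$\Phi(\alpha,\beta)=\Psi\big(q(h),u,u'\big)$$
for some polynomial $\Psi$.

\smallskip\noindent\emph{Step 3: evaluation on a very general fibre.}
Write $|x|=\sqrt{|q(x)|}$, and let $\mathcal D\subset\Lambda_\R\times\Lambda_\R$ be the set of pairs with
$$u\in C,\qquad u'\in C',\qquad q(h)\geq(|u|+|u'|)^2.$$
It has non-empty interior. It contains $\Nef(X)\times\Nef(X')$, by the reverse triangle inequality in the closed positive cone.

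Take $s\in S$ very general and close to the origin, so that $\NS(X_s)_\R=N$. By (W1), (W2) and the openness of the K\"ahler condition, $\Nef(X_s)$ consists of all the classes in the closure of $\mathcal C_{X_s}$ whose $N$-component lies in $C$. The same holds for $X'_s$ and $C'$.

Let $\mu_s,\mu'_s$ be the projections of a K\"ahler resolution $Y_s$ of $\Gamma_s$. Choose $e\in N^\perp\cap\mathcal C_{X_s}$ with $q(e)=1$. Its two pull-backs to $Y_s$ are equal, because $e$ comes from $H^2(\bar{\mathcal X},\R)$; we denote this nef class by $e$ again. For $v\in C$ and $v'\in C'$ with $|v|=|v'|=1$, put
$$\eta=\mu_s^*(e+v),\qquad\eta'=\mu_s'^*(e+v').$$
The classes $e+v$ and $e+v'$ are nef and isotropic. By \eqref{disjoint} we have $v\neq v'$, so $q(e+v,e+v')=1+q(v,v')>0$. Lemma \ref{key} gives
$$\Psi(4,v,v')=\int_{Y_s}(\eta+\eta')^{2n}=\binom{2n}n\int_{Y_s}\eta^n\eta'^{\,n}>0.$$
Let $m>0$ be the minimum of $\Psi(4,v,v')$ on the compact set of such pairs $(v,v')$. The classes $e-v$ and $e-v'$ lie in the closed positive cone, so they are pseudo-effective. Thus
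\begin{equation}\label{dominate}
\eta\leq2e,\qquad\eta'\leq2e.
\end{equation}

Now let $(\alpha,\beta)\in\mathcal D$. Write $u=|u|v$, $u'=|u'|v'$ and $\rho=|h|-|u|-|u'|\geq0$. By Step 2 and Lemma \ref{graph},
$$\Phi(\alpha,\beta)=\int_{Y_s}\big(|u|\eta+|u'|\eta'+\rho e\big)^{2n}.$$
Put $x=|u|+\rho/4$ and $y=|u'|+\rho/4$. By \eqref{dominate}, the nef class in this integral lies between $x\eta+y\eta'$ and $2|h|e$. Monotonicity gives
\begin{equation}\label{bounds}
m\,(xy)^n\leq\Phi(\alpha,\beta)\leq c_X\,(2|h|)^{2n}.
\end{equation}
On the other hand, $q(\alpha+\beta)=|h|^2-|u+u'|^2$ is non-negative and at most
$$|h|^2-(|u|-|u'|)^2=(2|u|+\rho)(2|u'|+\rho)\leq16xy.$$
So the required inequality holds with $\theta=m/(16^nc_X)$.

\smallskip\noindent\emph{Step 4: finiteness.}
The number $m$ depends only on $(N,C,C',\Phi)$. By (W3), the negative definite space $N$ has a basis of integral vectors with bounded Gram matrix. Tuples of vectors of $\Lambda$ with a given non-degenerate Gram matrix form finitely many orbits under $O(\Lambda)$. So there are finitely many possibilities for $N$ up to $O(\Lambda)$.

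Fix one of them. The cones $C,C'$ are cut out by some of the finitely many vectors of $N\cap\Lambda$ with $q\geq-K$, so they too belong to a finite list. Fix them as well. Then $\Phi$ belongs to the discrete set of integer-valued polynomials of degree $2n$ on $\Lambda\times\Lambda$. By \eqref{bounds}, it is bounded by a fixed constant on a fixed open subset of $\mathcal D$. Hence there are finitely many possibilities for $\Phi$. Thus $m$ takes finitely many values in the deformation class, and we take the smallest.
\end{proof}

\subsection{Walls near the axis}

Let $X$ be projective with $b_2\geq5$. The set $\mathbb H=\{x\in\mathcal C_X\mid q(x)=1\}$ is a hyperbolic space, with $\cosh\operatorname{dist}(x,y)=q(x,y)$. We say that an open ball $B(x,R)\subset\mathbb H$ is \emph{definite} if the classes of the walls that meet it span a negative definite (possibly zero) space. If the wall $\ell^\perp$ meets $B(x,R)$, then by (W3)
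\begin{equation}\label{near}
|q(x,\ell)|\leq\sqrt K\sinh R.
\end{equation}

\begin{lemma}\label{common}
For every $R_0>0$ there is $R$, depending only on $R_0$ and on the deformation class, with the following property. If $B(x,R)$ is definite, the closures of all the chambers that meet $B(x,R_0)$ have a common point in $\mathbb H$.
\end{lemma}

\begin{proof}
Suppose that $B(x,t)$ is definite, and let $N_t$ be the span of the classes of the walls that meet it. Choose a basis of $N_t$ among these classes. Its Gram matrix is integral and non-singular, with entries bounded by $K$. By \eqref{near}, the $N_t$-component $u$ of $x$ satisfies $|u|\leq C_1\sinh t$. The distance from $x$ to $N_t^\perp\cap\mathbb H$ is $\operatorname{arsinh}|u|$, so $N_t^\perp$ meets $B(x,t+C_2)$. Here $C_1,C_2>0$ depend only on the deformation class.

Put $R_i=R_0+iC_2$ and $R=R_{b_2}$. The spaces $N_{R_i}$ increase with $i$ and have dimension less than $b_2$, so $N_{R_i}=N_{R_{i+1}}$ for some $i<b_2$. Choose $h\in N_{R_i}^\perp\cap B(x,R_{i+1})$. Every wall that meets $B(x,R_{i+1})$ contains $h$. If a point $y$ of this ball lies on no wall, the segment $[y,h)$ therefore meets no wall. So $h$ is in the closure of the chamber of $y$.
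\end{proof}

Let $f\colon X\rato X$ be loxodromic, and let $\lambda=\lambda_1(f)$. Since $f^*$ is an isometry, $\lambda_1(f^{-1})=\lambda$. For an ample class $A$, the limits $D_\pm=\lim\lambda^{-k}(f^{\pm k})^*A$ in $\NS(X)_\R$ are isotropic eigenvectors of $f^*$, with eigenvalues $\lambda^{\pm1}$. They belong to $\mathcal M$. Rescale them so that $q(D_+,D_-)=1/2$. The \emph{axis} of $f$ is the unit speed geodesic
$$\omega_t=e^tD_++e^{-t}D_-\in\mathbb H.$$
By (W4) it lies in $\mathcal M$. So the classes $[\omega_t]$ of \S\ref{walls} are defined, and $f^*[\omega_t]=[\omega_{t+\log\lambda}]$.

The next theorem holds in any Picard number.

\begin{thm}\label{axis}
Fix a deformation class with $b_2\geq5$, and let $0<\varepsilon<1$. There is $R>0$ with the following property. Let $f$ be a loxodromic birational transformation of a projective manifold in the class. If every ball of radius $R$ centred on the axis of $f$ is definite, then $f$ satisfies the three conclusions of the Main Theorem.
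\end{thm}

\begin{proof}
Let $\theta$ be given by the Proposition. Choose $T_0>0$ with $\theta e^{\varepsilon T_0/n}\geq4n$, and let $R$ be given by Lemma \ref{common} for $R_0=2T_0+1$.

Let $t\in\R$ and $T\in[T_0,2T_0]$, and put $s=2\cosh T$. Choose models on which $\omega_{t-T}$ and $\omega_{t+T}$ are nef. Their K\"ahler cones meet $B(\omega_t,R_0)$, so by Lemma \ref{common} they have a common nef class of positive square. Let $a=[\omega_{t-T}]+[\omega_{t+T}]$. Since $\omega_{t-T}+\omega_{t+T}=s\omega_t$, the Proposition gives
$$\int a^{2n}\geq\theta c_Xs^{2n}.$$
By \eqref{concave} we have $a\leq s[\omega_t]$, so $\int a^{2n-1}[\omega_t]\leq c_Xs^{2n-1}$. Siu's inequality yields $a\geq\frac{\theta s}{2n}[\omega_t]$. By the choice of $T_0$,
\begin{equation}\label{recursion}
[\omega_{t-T}]+[\omega_{t+T}]\geq2M[\omega_t],\qquad\text{where }M=e^{(1-\varepsilon/n)T}>1.
\end{equation}

Put $a_j=[\omega_{-jT}]+[\omega_{jT}]$. By \eqref{recursion}, $a_1\geq Ma_0$ and $a_{j+1}+a_{j-1}\geq2Ma_j$ for $j\geq1$. If $a_j\geq Ma_{j-1}$, then $a_j\geq a_{j-1}$, so $a_{j+1}\geq(2M-1)a_j\geq Ma_j$. By induction, $a_j\geq M^ja_0$.

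For every large integer $k$, we can write $k\log\lambda=jT$ with $j$ an integer and $T\in[T_0,2T_0]$. We obtain
$$(f^k)^*[\omega_0]+(f^{-k})^*[\omega_0]\geq2\lambda^{(1-\varepsilon/n)k}[\omega_0].$$
Pull back by $f^k$ and take top self-intersections:
$$\sum_{p=0}^{2n}\binom{2n}p\int\big((f^{2k})^*[\omega_0]\big)^p\cdot[\omega_0]^{2n-p}\geq c_X\lambda^{2k(n-\varepsilon)}.$$
On a model where $\omega_0$ is nef, it is bounded above by an ample class. Taking $2k$-th roots and letting $k\to\infty$, we get
$$\max_p\lambda_p(f)\geq\lambda^{n-\varepsilon}.$$

We have $\lambda_1(f)=\lambda_{2n-1}(f)=\lambda$, so log-concavity gives $\lambda_p(f)\leq\lambda^p$ and $\lambda_{2n-p}(f)\leq\lambda^p$. Since $\varepsilon<1$, the maximum is attained at $p=n$ only. By log-concavity again, the sequence increases strictly up to $n$ and decreases strictly afterwards. This is conclusion (2). Log-concavity also shows that, for $p\leq n$, both $\lambda_p(f)$ and $\lambda_{2n-p}(f)$ are at least $\lambda_n(f)^{p/n}\geq\lambda^{p-\varepsilon}$. This is conclusion (1). Conclusion (3) follows from Theorem \ref{xie}.
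\end{proof}

\subsection{Proof of the Main Theorem}

Let $R$ be given by Theorem \ref{axis}. Let $\mathcal L$ be the set of hyperbolic lattices of rank between $2$ and $b_2$ which have a Gram matrix with entries bounded in absolute value by $K\cosh2R$. It is finite. Let $X$ and $f$ be as in the statement.

We first check that $f$ is loxodromic. If $f^*$ had finite order on $\NS(X)$, an iterate of $f$ would fix an ample class. It would then be an automorphism of finite order, since $X$ has no vector fields. A parabolic isometry of a hyperbolic lattice fixes a non-zero integral isotropic vector, so this case is excluded too.

It remains to check that every ball $B(x,R)\subset\mathbb H$ is definite. Let $\ell^\perp$ be a wall that meets it. By \eqref{near}, the components of $\ell$ in $\R x$ and in $x^\perp$ have norms at most $\sqrt K\sinh R$ and $\sqrt K\cosh R$. So any two such wall classes satisfy
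$$|q(\ell,\ell')|\leq K(\sinh^2R+\cosh^2R)=K\cosh2R.$$
Choose among these classes a basis of their span. It generates a sublattice of $\NS(X)$, which is non-degenerate because $\NS(X)$ has no isotropic class. If it were not negative definite, it would be hyperbolic of rank at least two, and so it would belong to $\mathcal L$. This is excluded by hypothesis. Thus the ball is definite, and Theorem \ref{axis} applies. \qed

\section{Heights and examples}\label{sec:app}

Let $X$ and $f$ be defined over $\overline\Q$, and let $h\geq1$ be a height attached to an ample class. The Kawaguchi--Silverman conjecture predicts that $h(f^k(x))^{1/k}\to\lambda_1(f)$ along every Zariski-dense orbit. For automorphisms of irreducible symplectic manifolds it was proved by Lesieutre and Satriano \cite{LS}. We obtain the predicted lower bound, up to $\varepsilon$, along \emph{generic} orbits of birational maps. These are the well-defined infinite forward orbits which meet every proper subvariety in a finite set.

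\begin{cor}
Let $f$ be as in the Main Theorem or in Theorem \ref{axis}, and defined over $\overline\Q$.
\begin{enumerate}
\item If $x\in X(\overline\Q)$ has a generic orbit, then $\liminf h(f^k(x))^{1/k}\geq\lambda_1(f)^{1-\varepsilon}$.
\item There is a dense Zariski open set $U\subset X$ such that the periodic orbits contained in $U(\overline\Q)$ have bounded height.
\end{enumerate}
\end{cor}

\begin{proof}
For a cohomologically hyperbolic map with dominant degree $\lambda_p$, Matsuzawa and Wang \cite{MW} bound the lower limit in (1) from below by $\lambda_p/\lambda_{p-1}$. Here $p=n$ and $\lambda_n/\lambda_{n-1}\geq\lambda_1^{1-\varepsilon}$. Point (2) holds for every cohomologically hyperbolic map \cite[Theorem 1.8]{MS}.
\end{proof}

The Main Theorem applies to transformations which are out of reach of Oguiso's formula.

\begin{ex}
For manifolds of type $K3^{[2]}$ we have $\Lambda=U^3\oplus E_8(-1)^2\oplus\Z\delta$ with $q(\delta)=-2$. The wall classes are the algebraic classes of square $-2$, and those of square $-10$ and divisibility $2$. Only the former bound the cone $\mathcal M$ (see \cite{Mon,Mar}).

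Let $(e_i,e_i')$ be the standard bases of the hyperbolic planes. For a positive non-square integer $k$, put
$$\ell=2(e_1-e_1')+\delta,\qquad h=e_2+5k\,e_2'.$$
By the surjectivity of the period map and the projectivity criterion, there is a projective manifold $X$ with
$$\NS(X)=\Z\ell\oplus\Z h\cong\langle-10\rangle\oplus\langle10k\rangle.$$
This lattice has no isotropic class and no class of square $-2$, and its isometry group is infinite by Pell's equation. By the Torelli theorem \cite{Mar}, $X$ has a loxodromic birational transformation $f$.

The axis of $f$ crosses the wall $\ell^\perp$ and all its translates. Hence no iterate of $f$ is an automorphism of a model of $X$. For all but finitely many $k$, the Main Theorem shows that
$$\lambda_1(f)^{2-\varepsilon}\leq\lambda_2(f)\leq\lambda_1(f)^2$$
and that the periodic points of $f$ are Zariski-dense.
\end{ex}

\end{document}
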